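\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{\bf Orientifolds Include Orientation Orbifolds:\\
The General Free-Bosonic System\\ at the Interacting Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halpern showed that the simplest orientation-orbifold string system has the tachyon trees of the ordinary open string. He proposed the systems with higher fractional modeing as new string theories and left their interactions open. We treat all free-bosonic orientation orbifolds. Up to a Landau degeneracy, each twisted $\hat c=52$ sector is an ordinary $c=26$ string, stretched between a magnetized D-brane and its orientifold image and folded at its midpoint. This is an operator identity, so it covers excited states and emission from both ends and from the bulk. We prove the extended Ward identities in every sector and evaluate the $n$-point trees. Their cross-channel poles lie on mass shells of the orbifold only when the automorphism is an involution, and open$\leftrightarrow$closed duality holds only when the orbifold group has order two. Every other system lacks some open-string sectors, and adding them gives a conventional orientifold.
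\end{abstract}

\tableofcontents

\section{Introduction}

An {\it orientation orbifold} \cite{HH1,HH2} results when the usual rules of orbifold theory are applied to a group $H_-$ in which some elements exchange left- and right-movers. Each such element gives a twisted open-string sector at twice the original central charge. Halpern \cite{I,II,III} proposed that the critical free-bosonic examples
\begin{equation}
\frac{U(1)^{26}}{H_-}\,,\qquad H_-\subset \mathbb Z_2(\text{world sheet})\times O(1,25)
\label{orb}
\end{equation}
define physical string systems, once extended physical-state conditions are imposed on the $\hat c=52$ sectors. He also found a reduced $c=26$ description of the spectrum of each sector \cite{III,cyc,lor}.

Much less is known about the interactions. Ref.~\cite{IV} computed the tachyon trees for one group of order two and obtained those of the Neumann string. Ref.~\cite{V} made a similar computation for the simplest closed-string permutation orbifold. For the remaining systems \eqref{orb}, Ref.~\cite{IV} asked whether the $c=26$ description extends to interactions, and speculated that open$\leftrightarrow$closed duality would hold. It also concluded from their fractional modeing that these systems go beyond orientifolds. The later papers \cite{cyc,lor} concern spectra and target space-times.

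We address these points for every finite $H_-$. Write an orientation-reversing element as $\tau_-\times\omega$, so that Ref.~\cite{IV} is the case $\omega=-1$.

\vspace{.05in}\noindent 1) The $\hat c=52$ sector $\omega$ is an ordinary open string folded at its midpoint. Its ends lie on D-branes with fluxes $\pm F$, where $F=(\omega+1)/(\omega-1)$. Only the Landau degeneracy of the ordinary string is missing (Sec.~\ref{s:fold}).

\vspace{.05in}\noindent 2) The twisted trees equal the trees of that string, up to an explicit zero-mode factor, for arbitrary open-string and untwisted closed-string emissions. The extended Ward identities hold in every sector, and the four-point function is a Lauricella function (Secs.~\ref{s:trees}--\ref{s:eval}).

\vspace{.05in}\noindent 3) In sectors where time is a Neumann direction, the cross-channel poles lie on mass shells of the orbifold if and only if $\omega^2=1$ (Sec.~\ref{s:cross}).

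\vspace{.05in}\noindent 4) Open$\leftrightarrow$closed duality holds only for $|H_-|=2$, so the speculation of Ref.~\cite{IV} fails for every larger group. Restoring duality leads to an orientifold with magnetized branes (Sec.~\ref{s:dual}). As collections of sectors, therefore,
\begin{equation}
\text{each orientation orbifold}\ \subset\ \text{a conventional orientifold}.
\label{incl}
\end{equation}

Several ingredients are old. Open strings were interpreted as twisted sectors of world-sheet parity by Sagnotti \cite{Sag} and Ho\v rava \cite{Hor}. Folding is a standard device of boundary CFT \cite{WA}. The relabeling of modes that halves the central charge is due to Refs.~\cite{BHS,III}, and Ref.~\cite{BDM} gives its vertex-algebra form. Charged strings in a magnetic field were quantized in Ref.~\cite{ACNY}, their correlators with excited states are given in Ref.~\cite{Pes}, and they are familiar in orientifolds \cite{BGKL,AADS}. What we add is the identification of the general orientation orbifold with these strings, and the resulting answer to the question of its consistency.

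\section{The General Orientation Orbifold}

Let $V=\mathbb R^{1,25}$ with the mostly-plus product $(a,b)$, extended bilinearly to complex vectors. This is minus the dot product of Ref.~\cite{IV}, so the closed-string tachyon has dimensionless momentum $T^2=2$. Let $H_0$ be the orientation-preserving subgroup of $H_-$, and let
\begin{equation}
C=\{\omega:\ \tau_-\times\omega\in H_-\},\qquad |C|=\tfrac12|H_-| .
\end{equation}
The closed-string sectors are those of the space-time orbifold by $H_0$. The open-string sectors are labeled by $\omega\in C$, with conjugate elements giving equivalent sectors.

Fix $\omega\in C$. Having finite order, it preserves a time-like line, so there is an orthogonal decomposition
\begin{equation}
V=V_N\oplus V_D\oplus V_F,\qquad V_N=\ker(\omega+1),\quad V_D=\ker(\omega-1).
\end{equation}
Here $V_F$ is Euclidean and even-dimensional, and $V_F=0$ exactly when $\omega^2=1$. We use the notation
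\begin{equation}
R=-\omega,\qquad \theta=\omega^2=R^2,\qquad \rho=\text{order of }\theta,\qquad \zeta=e^{2\pi i/\rho}.
\end{equation}
The spectral projector on $\omega=e^{2\pi i r}$ is called $E_r$, and that on $\theta=e^{2\pi i\nu}$ is called $\Pi_\nu$.

The sector is defined in Refs.~\cite{HH1,HH2,I,III}, and we rewrite the definition without choosing an eigenbasis. The twisted currents $\hat J_u(r)$, $u=0,1$, are vector-valued operators with
\begin{subequations}\label{cur}
\begin{gather}
\omega\hat J_u(r)=(-1)^ue^{2\pi ir}\hat J_u(r),\label{mono}\\
[(a,\hat J_u(r)),(b,\hat J_v(r'))]=2r\,\delta_{uv}\,\delta_{r+r',0}\,(a,E_{r+u/2}\,b).
\end{gather}
\end{subequations}
They act on their Fock space. The extended Virasoro generators, with $r\in\frac12\mathbb Z$, and the physical-state conditions are
\begin{subequations}\label{vir}
\begin{gather}
\hat L(r)=\tfrac14\sum_{u,v}\sum_{r'}\no{(\hat J_u(r'),\hat J_v(r-r'))}
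+\left(\tfrac{13}{8}+\tfrac12\delta_\omega\right)\delta_{r,0},\\
\left(\hat L(r)-\tfrac{17}{8}\delta_{r,0}\right)|\chi\rangle=0,\qquad r\ge0 .\label{phys}
\end{gather}
\end{subequations}
Colons denote mode normal-ordering. The shift is $\delta_\omega=\frac14\sum_a\kappa_a(1-\kappa_a)$, where $e^{2\pi i\kappa_a}$, $0\le\kappa_a<1$, are the 26 eigenvalues of $\theta$.

The 52 twisted coordinates on the strip $0\le\xi\le\pi$ are
\begin{subequations}\label{coord}
\begin{gather}
\hat x_0(\xi,t)=2w\xi+2\sum_{r\ne0}\frac{\hat J_0(r)}{r}\,e^{-irt}\sin r\xi,\\
\hat x_1(\xi,t)=\hat q+2\hat J_1(0)t+2i\sum_{r\ne0}\frac{\hat J_1(r)}{r}\,e^{-irt}\cos r\xi .
\end{gather}
\end{subequations}
Here $w=\hat J_0(0)$ lies in $V_D$, while $\hat q$ and $\hat J_1(0)$ lie in $V_N$ and obey $[(a,\hat q),(b,\hat J_1(0))]=4i(a,b)$ for $a,b\in V_N$. These expansions solve the conformal-gauge boundary conditions of Ref.~\cite{I}, Subsec.~2.4. For $\omega=-1$ they are Eqs.~(3.1c,d) of Ref.~\cite{IV}.

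The general twisted vertex operator, Eq.~(A.6) of Ref.~\cite{IV}, is an exponential of these coordinates with commuting matrix coefficients. After diagonalization its components are proportional to
\begin{equation}
\no{e^{i(T,\hat x_\pm)}}\,,\qquad \hat x_\pm=\tfrac12(\hat x_1\pm\hat x_0),
\label{vo}
\end{equation}
with $T$ a numerical closed-string momentum. Ref.~\cite{IV} keeps only the upper sign, and we keep both.

Finally, the replacement $(\omega,u)\to(-\omega,u+1)$ leaves Eqs.~\eqref{cur} and \eqref{vir} unchanged. It is T-duality of all coordinates, and it exchanges $V_N$ with $V_D$. The time axis of a given sector can therefore always be placed in $V_N$.

\section{The Twisted Sectors as Folded Strings}\label{s:fold}

We begin with the reduced modes of Ref.~\cite{III},
\begin{equation}
\alpha_\nu=\hat J_0(\tfrac\nu2)+\hat J_1(\tfrac\nu2),\qquad
L_m=2\hat L(\tfrac m2)-\tfrac{13}{4}\delta_{m,0}.
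\label{red}
\end{equation}
Since $\Pi_\nu=E_{\nu/2}+E_{(\nu+1)/2}$, they satisfy
\begin{subequations}
\begin{gather}
\theta\alpha_\nu=e^{2\pi i\nu}\alpha_\nu,\qquad
[(a,\alpha_\nu),(b,\alpha_{\nu'})]=\nu\,\delta_{\nu+\nu',0}\,(a,\Pi_\nu b),\label{alg}\\
L_m=\tfrac12\sum_\nu\no{(\alpha_\nu,\alpha_{m-\nu})}+\delta_\omega\delta_{m,0}.
\end{gather}
\end{subequations}
The condition \eqref{phys} becomes $(L_m-\delta_{m,0})|\chi\rangle=0$ for $m\ge0$.

The next step is to carry the coordinates through this map. Eq.~\eqref{mono} gives
\begin{equation}
\hat J_1(\tfrac\nu2)-\hat J_0(\tfrac\nu2)=e^{-i\pi\nu}R\,\alpha_\nu .
\end{equation}
Expanding the sines and cosines in \eqref{coord}, we find that the oscillator part of $\hat x_+$ is
\begin{equation}
i\sum_{\nu\ne0}\frac1\nu\left[\alpha_\nu e^{-i\nu(t+\xi)/2}+R\alpha_\nu e^{-i\nu((t-\xi)/2+\pi)}\right].
\end{equation}
Also $\hat x_-(\xi,t)=\hat x_+(-\xi,t)$. Including the zero modes, we obtain
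\begin{subequations}\label{unfold}
\begin{gather}
\hat x_\pm(\xi,t)=X\!\left(\sigma=\tfrac{\pi\mp\xi}{2},\ \tau=\tfrac{t+\pi}{2}\right),\\
X(\sigma,\tau)=x+2\alpha_0^N\tau+w(\pi-2\sigma)
+i\sum_{\nu\ne0}\frac{e^{-i\nu\tau}}{\nu}\left(e^{i\nu\sigma}+Re^{-i\nu\sigma}\right)\alpha_\nu ,
\end{gather}
\end{subequations}
where $\alpha_0^N=\hat J_1(0)$ and $x=\frac12\hat q-\pi\alpha_0^N$. Thus $\hat x_+$ and $\hat x_-$ are the two halves of one 26-component field on $0\le\sigma\le\pi$. The line $\xi=0$ is its midpoint, and both of its ends lie at $\xi=\pi$.

With $\partial_\pm=\partial_\tau\pm\partial_\sigma$, Eqs.~\eqref{alg} and \eqref{unfold} give
\begin{equation}
\partial_+X=R\,\partial_-X\quad(\sigma=0),\qquad
\partial_+X=R^{-1}\partial_-X\quad(\sigma=\pi).
\label{glue}
\end{equation}
On $V_D$ these are Dirichlet conditions, at the positions $\pm\pi w$. On $V_N\oplus V_F$ they read
\begin{equation}
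\partial_\sigma X=\pm F\,\partial_\tau X,\qquad F=\frac{R-1}{R+1}=\frac{\omega+1}{\omega-1}.
\end{equation}
The matrix $F$ is antisymmetric, zero on $V_N$ and invertible on $V_F$. We write $B_\omega$ for the D-brane along $V_N\oplus V_F$ with flux $F$. The string then runs from $B_\omega$ to $B_{\omega^{-1}}$.

It remains to compare the commutators with the canonical ones. The oscillators contribute
\begin{subequations}
\begin{gather}
[(a,X(\sigma,\tau)),(b,X(\sigma',\tau'))]_{\rm osc}
=\sum_{\nu\neq0}\frac{e^{-i\nu(\tau-\tau')}}{\nu}\,(a,\Pi_\nu M_\nu b),\\
M_\nu=e^{i\nu(\sigma-\sigma')}+e^{-i\nu(\sigma-\sigma')}
+R^{-1}e^{i\nu(\sigma+\sigma')}+Re^{-i\nu(\sigma+\sigma')}.\label{M}
\end{gather}
\end{subequations}
Differentiate in $\tau'$, add the zero modes and set $\tau=\tau'$. For $0<\sigma,\sigma'<\pi$ this gives $[X,\partial_\tau X]=4\pi i\,\delta(\sigma-\sigma')$, the canonical relation at $\alpha'=2$.

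On $V_N\oplus V_D$ the field is the usual Neumann or Dirichlet one, and it commutes with itself at equal times. On $V_F$, take an eigenvalue $R=e^{i\pi\kappa}$ with $0<|\kappa|<1$ and use
\begin{equation}
\sum_{\nu\in\kappa+\mathbb Z}\frac{e^{i\nu\phi}}{\nu}=\pi(\cot\pi\kappa+i\,{\rm sgn}\,\phi),\qquad |\phi|<2\pi .
\end{equation}
The first two terms of \eqref{M} give $2\pi\cot\pi\kappa$, and the last two give $2\pi/\sin\pi\kappa$. Their sum is $2\pi\cot(\pi\kappa/2)$. Since $F=i\tan(\pi\kappa/2)$, the equal-time commutator in the interior is the constant $2\pi i(a,F^{-1}b)$. Here and below $F^{-1}$ is taken to vanish off $V_F$.

This constant is cancelled by adding to $X$ a constant operator $y\in V_F$ which commutes with the currents and obeys
\begin{equation}
[(a,y),(b,y)]=-2\pi i\,(a,F^{-1}b).
\label{y}
\end{equation}
The operator $y$ is the guiding center of the charged string \cite{ACNY}. It changes neither the boundary conditions nor the $L_m$. We have shown:

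\vspace{.05in}\noindent{\bf Result 1.} {\it The field $X+y$ is the canonically quantized $c=26$ open string between $B_\omega$ and $B_{\omega^{-1}}$. Its state space is that of the twisted sector $\omega$, tensored with the Landau space on which $y$ acts. Its Virasoro generators and physical-state conditions are those of the twisted sector, relabeled as in \eqref{red}.}
\vspace{.05in}

No mass-shell condition entered Eq.~\eqref{unfold}. For $\omega=-1$, the half-integer modes which Ref.~\cite{IV} found in the bulk and off shell are simply the odd modes of the Neumann string.

In the convention of Ref.~\cite{IV}, $\tau_-\times(-1)$ gives the space-filling orientifold. The element $\tau_-\times\omega$ therefore acts geometrically as $X(\sigma)\to RX(\pi-\sigma)$. By \eqref{glue}, the action of $H_-$ on the branes is
\begin{equation}
h\in H_0:\ B_{\omega'}\to B_{h\omega'h^{-1}},\qquad
\tau_-\times\omega:\ B_{\omega'}\to B_{\omega\omega'^{-1}\omega^{-1}} .
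\label{act}
\end{equation}
In particular, sector $\omega$ joins the brane $B_\omega$ to its own image under $\tau_-\times\omega$.

\section{Twisted Tree Graphs}\label{s:trees}

All contractions follow from one matrix function. Using $\Pi_{l/\rho}=\rho^{-1}\sum_k\zeta^{-lk}\theta^k$, we have
\begin{subequations}
\begin{gather}
G(z)\equiv-\sum_{\nu>0}\Pi_\nu\frac{z^\nu}{\nu}
=\sum_{k=0}^{\rho-1}\theta^k\log\left(1-\zeta^{-k}z^{1/\rho}\right),\label{G}\\
G(z)=\log(1-z)+\gamma+O(1-z),\qquad
\gamma=-\log\rho+\sum_{k=1}^{\rho-1}\theta^k\log(1-\zeta^{-k}).\label{gamma}
\end{gather}
\end{subequations}
By \eqref{M}, the oscillator contraction of $(a,X(\sigma,\tau))$ with $(b,X(\sigma',\tau'))$ is $-(a,\mathcal Gb)$, where $z=e^{-i(\tau-\tau')}$ and
\begin{equation}
\mathcal G=G(ze^{i(\sigma-\sigma')})+G(ze^{-i(\sigma-\sigma')})
+R^{-1}G(ze^{i(\sigma+\sigma')})+R\,G(ze^{-i(\sigma+\sigma')}).
\label{green}
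\end{equation}

We fix the normalization of \eqref{vo} by point splitting, removing only the singular part of the contraction. At the ends this gives
\begin{equation}
\hat g_\pm(T)=e^{(p,\gamma p)/2}\,\no{e^{i(T,\hat x_\pm(\pi,0))}}\,,\qquad p=(1+R^{\mp1})T .
\label{gb}
\end{equation}
The Appendix shows that these operators are primary under the $L_m$, with weight
\begin{equation}
\Delta_\omega(T)=\tfrac12p^2=(T,(1-\omega)T).
\label{wt}
\end{equation}
Their mass shell is $\Delta_\omega(T)=1$. For $\omega=-1$ this is the condition $T^2=\frac12$ of Ref.~\cite{IV}.

In the bulk the same prescription gives the closed-string tachyon vertex, with $T^2=2$:
\begin{subequations}\label{gc}
\begin{gather}
\hat g_{\rm cl}(T)=\frac12\sum_\pm\int_0^\pi d\xi\,\mathcal N\!\left(\tfrac{\pi\mp\xi}{2}\right)\no{e^{i(T,\hat x_\pm(\xi,0))}}\,,\\
\mathcal N(\sigma)=\exp\tfrac12\left(T,\left[2\gamma+R^{-1}G(e^{2i\sigma})+R\,G(e^{-2i\sigma})\right]T\right).
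\end{gather}
\end{subequations}
Both components $\pm$ are needed here, since each covers half of the string.

Vertices for excited states are polynomials in the derivatives of $\hat x_\pm$ multiplying \eqref{vo}. They are defined as usual \cite{Pes} by subtracting the contraction of the untwisted string. Their operator product with the stress tensor depends only on the singular part of \eqref{green}, which is that of the untwisted string. Physical states of the neutral string, with both ends on $B_{\omega^{\pm1}}$, thus give boundary primaries of weight one. Physical closed-string states give bulk primaries of weight $(1,1)$.

Following Ref.~\cite{IV}, we define the twisted trees by
\begin{equation}
\hat A_n=\langle\chi'|\,\hat g^{(n-1)}\hat D\,\hat g^{(n-2)}\cdots\hat D\,\hat g^{(2)}|\chi\rangle,\qquad
\hat D=\frac{1}{2(\hat L(0)-\frac{17}{8})} .
\label{tree}
\end{equation}
Now $\chi,\chi'$ are any physical states, and $\hat g^{(i)}$ is any of the vertices above, with momentum $T_i$.

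By \eqref{red}, $\hat D=(L_0-1)^{-1}$. By \eqref{unfold}, each vertex is the ordinary vertex $U^{(i)}$, built from $X$ alone, at time $\tau=\pi/2$:
\begin{equation}
\hat g^{(i)}=e^{i\pi L_0/2}\,U^{(i)}(0)\,e^{-i\pi L_0/2}.
\end{equation}
The conjugating factors commute with $\hat D$, and they cancel between the two external states because $L_0=1$ on both. Replacing $X$ by $X+y$ multiplies each vertex by $e^{i(T_i,y)}$, since derivatives of $X+y$ do not contain $y$. With \eqref{y} we obtain:

\vspace{.05in}\noindent{\bf Result 2.} {\it For every $\omega$, every choice of these external states and every ordering, the tree of the ordinary string between $B_\omega$ and $B_{\omega^{-1}}$ is}
\begin{equation}
A_n=\hat A_n\;e^{i\pi\sum_{i>j}(T_i,F^{-1}T_j)}\;\langle\psi'|e^{i\sum_i(T_i,y)}|\psi\rangle ,
\label{equiv}
\end{equation}
{\it where $\psi,\psi'$ are the Landau wave functions of the two external charged strings.}
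\vspace{.05in}

The same argument applies to one-loop integrands, with a trace in place of the external states. For $\omega^2=1$ the extra factors are absent.

\section{Extended Ward Identities at $\hat c=52$}

A weight-one primary at the end $\sigma=0$ satisfies
\begin{equation}
[L_m,U(\tau)]=e^{im\tau}\left([L_0,U(\tau)]+mU(\tau)\right).
\end{equation}
At the other end the phase is $e^{im(\tau-\pi)}$. Setting $\tau=\pi/2$ and $m=2r$ gives the extended stability condition in every sector:
\begin{equation}
\left[e^{\mp i\pi r}\hat L(r)-\hat L(0),\ \hat g_\pm\right]=r\,\hat g_\pm,\qquad r\in\tfrac12\mathbb Z,\ r>0.
\end{equation}
From here the argument of Ref.~\cite{IV} applies. Define
\begin{equation}
\hat W_\pm(r)=e^{\mp i\pi r}\hat L(r)-\hat L(0)-r+\tfrac{17}{8}.
\end{equation}
The stability condition and the relation $[\hat L(0),\hat L(r)]=-r\hat L(r)$ imply
\begin{equation}
\hat W_\pm\,\hat g_\pm=\hat g_\pm(\hat W_\pm+r),\qquad
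(\hat W_\pm+r)\hat D=\frac{1}{2(\hat L(0)+r-\frac{17}{8})}\,\hat W_\pm .
\end{equation}
Moreover $(\hat W_\pm+r)|\chi\rangle=0$ by \eqref{phys}. Moving $\hat W_\pm$ to the right, we find
\begin{equation}
\hat W_\pm(r>0)\ \hat g_\pm\hat D\,\hat g_\pm\cdots\hat D\,\hat g_\pm|\chi\rangle=0
\end{equation}
for any physical states emitted from one end. These are the extended Ward identities conjectured in Ref.~\cite{II}, now for all $\omega$.

\section{Evaluation of the Twisted Trees}\label{s:eval}

Any tree \eqref{tree} can be computed from \eqref{green} by Wick's theorem. We give the result for the configuration studied in Ref.~\cite{IV}, in which tachyons are emitted by $\hat g_+$ between two twisted ground states.

Let the ground states have $\alpha_0=p_1$ and $\alpha_0=-p_n$, with $p_1^2=p_n^2=2(1-\delta_\omega)$. For $2\le i\le n-1$ put
\begin{equation}
p_i=(1+R^{-1})T_i,\qquad \bar p_i=\Pi_0p_i\in V_N,\qquad a_i=(p_i,p_1)+\tfrac12\bar p_i^{\,2},
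\end{equation}
so that $p_i^2=2$. Write $\hat D=\int_0^1d\lambda\,\lambda^{L_0-2}$. This places the vertices at points $0<z_2<\dots<z_{n-1}=1$, with measure $\prod_{i=2}^{n-2}dz_i/z_i$.

The zero modes in \eqref{U} contribute $\prod_iz_i^{a_i}\prod_{i>j}z_i^{(\bar p_i,\bar p_j)}$. The oscillators contribute $\prod_{i>j}\exp(p_i,G(z_j/z_i)p_j)$. Now set $z_i=s_i^\rho$, and use \eqref{G} together with $\sum_k\theta^k=\rho\,\Pi_0$. Omitting the delta function for $p_1+\sum_i\bar p_i+p_n=0$, we obtain
\begin{subequations}\label{An}
\begin{gather}
\hat A_n=\rho^{n-3}\prod_{i=2}^{n-1}f(T_i)\int\prod_{i=2}^{n-2}ds_i\,s_i^{\rho a_i-1}
\prod_{2\le j<i\le n-1}\ \prod_{k=0}^{\rho-1}\left(s_i-\zeta^{-k}s_j\right)^{(p_i,\theta^kp_j)},\\
f(T)=\exp\left[\tfrac12(p,\gamma p)+i\pi(T,w)\right],\qquad p=(1+R^{-1})T .
\end{gather}
\end{subequations}
The domain is $0<s_2<\dots<s_{n-1}=1$, and the integral is defined by analytic continuation in the exponents. In particular $\hat A_3=f(T_2)$. For $\omega=-1$ we have $\rho=1$, $f=1$ and $p_i=2T_i$, which reproduces Eq.~(6.4) of Ref.~\cite{IV}.

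For four points, put $a=a_2$ and $b_k=(p_3,\theta^kp_2)$. Then
\begin{subequations}
\begin{align}
\hat A_4&=\rho f(T_2)f(T_3)\int_0^1ds\,s^{\rho a-1}(1-s)^{b_0}\prod_{k=1}^{\rho-1}(1-\zeta^{-k}s)^{b_k}\label{A4}\\
&=\rho f(T_2)f(T_3)\,B(\rho a,b_0+1)\,
F_D\!\left(\rho a;\{-b_k\};\rho a+b_0+1;\{\zeta^{-k}\}\right),
\end{align}
\end{subequations}
where $F_D$ is Lauricella's function of $\rho-1$ variables. The quantity $a$ is the value of $L_0-1$ on the intermediate ground state. The poles at $\rho a=0,-1,\dots$ are therefore the fractionally spaced levels of the twisted sector.

\section{The Cross Channel}\label{s:cross}

The other poles of \eqref{A4} come from $s\to1$. With $K=T_2+T_3$ we have $b_0+1=\Delta_\omega(K)-1$, so the first of them is at $\Delta_\omega(K)=1$. Its residue is
\begin{equation}
\rho f(T_2)f(T_3)\prod_{k\ge1}(1-\zeta^{-k})^{b_k}=f(T_2)f(T_3)\,e^{(p_3,\gamma p_2)},
\end{equation}
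by \eqref{gamma} at $b_0=-1$. If $\gamma_A$ denotes the antisymmetric part of $\gamma$, this says
\begin{equation}
\hat A_4\simeq\frac{e^{(p_3,\gamma_Ap_2)}\,f(K)}{\Delta_\omega(K)-1}.
\label{pole}
\end{equation}
The residue never vanishes. The opposite ordering has the inverse of the factor $e^{(p_3,\gamma_Ap_2)}$, and the other end has $w\to-w$. Summing over these produces cosines which do not vanish identically.

We ask whether the orbifold contains a state that accounts for this pole. Every state propagates along a non-degenerate subspace $W\subset V$. For a closed string, $W$ is the fixed space of its twist. For an open string of sector $\omega'$, it is $\ker(\omega'+1)$. Exchange of the state gives a pole on its mass shell
\begin{equation}
(K,P_WK)=c,
\label{shell}
\end{equation}
where $P_W$ is the orthogonal projector and $c$ is a constant. The meaning of $K$ is the same in all sectors, because the closed-string vertex \eqref{gc} carries the same momentum $T$.

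\vspace{.05in}\noindent{\bf Result 3.} {\it Let $V_N\neq0$. If $\omega^2=1$, the cross-channel poles of the trees \eqref{An} lie on mass shells of sector $\omega$ itself. If $\omega^2\ne1$, the pole \eqref{pole} lies on the mass shell of no state of the orientation orbifold, open or closed.}
\vspace{.05in}

For $\omega^2=1$, Eq.~\eqref{An} is the Koba--Nielsen integral with $p_i\in V_N$. Its cross-channel poles are at $2(K,P_{V_N}K)=1-l$, $l=0,1,\dots$. These are the shells of sector $\omega$ at $w=0$.

Now let $\omega^2\ne1$. We first check that a generic complex point of the quadric $\Delta_\omega(K)=1$ is kinematically allowed. Put $p_K=(1+R^{-1})K$, so that $p_K^2=2$, and let $\bar p_K=\Pi_0p_K$. Choose
\begin{subequations}
\begin{gather}
p_{2,3}=\tfrac12p_K\pm e,\qquad (e,p_K)=0,\quad e^2=\tfrac32,\\
p_1=-\tfrac12\bar p_K+e',\qquad (e',\bar p_K)=0,\quad e'^2=2(1-\delta_\omega)-\tfrac14\bar p_K^{\,2},
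\end{gather}
\end{subequations}
with complex $e\in V_N\oplus V_F$ and $e'\in V_N\oplus V_D$. Such vectors exist, because these spaces have dimension at least three and two respectively, and $\bar p_K^{\,2}\neq0$ for generic $K$. All four legs are then on shell.

The form $\Delta_\omega$ has rank at least three, so the quadric is irreducible. If an open part of it lay in a shell \eqref{shell} with $W\ne0$, the two quadratic polynomials would be proportional. This would require
\begin{equation}
P_W=\lambda\left[1+\tfrac12(R+R^{-1})\right],\qquad\lambda\ne0 .
\end{equation}
The right side has eigenvalue $2\lambda$ on $V_N$, and eigenvalues $\lambda(1+\cos\pi\kappa)$ with $|\cos\pi\kappa|<1$ on $V_F$. A projector cannot have two different non-zero eigenvalues. This proves Result~3.

One might try to avoid the pole by allowing boundary emission only with $T\in V_N$. The closed strings prevent this. Between twisted ground states with $w=0$, the matrix element of \eqref{gc} is $\int_0^\pi d\sigma\,\mathcal N(\sigma)$. We have $\mathcal N(\pi-\sigma)=\mathcal N(\sigma)$, and \eqref{gamma} gives $\mathcal N\simeq f(T)(2\sigma)^{\Delta_\omega(T)-2}$ as $\sigma\to0$. Hence
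\begin{equation}
\int_0^\pi d\sigma\,\mathcal N(\sigma)\simeq\frac{f(T)}{\Delta_\omega(T)-1}.
\end{equation}
All three external states here belong to the orbifold, and the residue is the boundary emission amplitude at a momentum which generically has components in $V_F$. The residue is positive for real $T$, so it survives symmetrization over $H_-$.

The missing state is easy to identify. On $V_N\oplus V_F$ we have $\Delta_\omega(K)=2(K,(1-F^2)^{-1}K)$. This is the open-string metric of Ref.~\cite{SW}, so the state is the tachyon of the neutral string on $B_\omega$.

The phases give an independent check. On $\theta=e^{2\pi i\kappa}$ with $0<\kappa<1$, Eq.~\eqref{G} expresses $\gamma$ through the digamma function as $\psi(\kappa)-\psi(1)$. Thus $\gamma_A=-\frac\pi2\cot\pi\kappa$, and the phases of \eqref{pole} and \eqref{equiv} combine to
\begin{equation}
(p_3,\gamma_Ap_2)+i\pi(T_3,F^{-1}T_2)=-\tfrac{i\pi}{2}\left(T_3,(R-R^{-1})T_2\right).
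\end{equation}
This is the known Moyal phase of the neutral string \cite{SW}.

As an example, take the order-four group of Eq.~(8.4b) in Ref.~\cite{IV}, with $V_D=0$ and $\omega^2=-1$ on $V_F$. Then $\rho=2$, the flux has unit magnitude, and $\hat A_4$ is a Gauss hypergeometric function at argument $-1$. The cross-channel pole is at $2K_N^2+K_F^2=1$, although no open string of this orbifold carries momentum along $V_F$.

\section{Open$\leftrightarrow$Closed Duality}\label{s:dual}

Result 3 does not exclude the groups in which every $\omega\in C$ is an involution. The cylinder gives a stronger condition. We consider the exchange of untwisted closed strings, which comes from the open-string trace with no group element inserted.

By Results 1 and 2, the loop of sector $\omega$, with its Landau factor, is the annulus of an ordinary string. It therefore equals the closed-string propagator between the boundary states $\langle B_{\omega^{-1}}|$ and $|B_\omega\rangle$ \cite{ACNY,CLNY}. The matter oscillator part of $|B_\omega\rangle$ is
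\begin{equation}
\exp\Big[-\sum_{m>0}\tfrac1m(\beta_{-m},R\,\tilde\beta_{-m})\Big]|0\rangle ,
\label{bs}
\end{equation}
where $\beta,\tilde\beta$ are the closed-string modes.

To see the role of the Landau factor, take a plane of $V_F$ on which $R=e^{\pm i\pi\kappa}$, $0<\kappa<1$. By \eqref{y} there are $\tan(\pi\kappa/2)/4\pi^2$ Landau states per unit area. With $q=e^{-2\pi\ell}$ and $\tilde q=e^{-2\pi/\ell}$, the Jacobi transformation of $\vartheta_1$ gives
\begin{equation}
\frac{\tan\frac{\pi\kappa}{2}}{4\pi^2}\,
\frac{q^{\kappa(1-\kappa)/2-1/12}}{\prod_{m\ge0}(1-q^{m+\kappa})(1-q^{m+1-\kappa})}
=\frac{1+\tan^2\frac{\pi\kappa}{2}}{16\pi^2}\,
\frac{\tilde q^{-1/12}}{\prod_{m\ge1}\det(1-\tilde q^mR^2)} .
\end{equation}
The right side is the overlap of the two states \eqref{bs}, multiplied by their two Born--Infeld factors.

Summing over sectors, we find that the closed strings are exchanged through the kernel
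\begin{equation}
\mathcal K=\sum_{\omega\in C}N_\omega\,|B_\omega\rangle\langle B_{\omega^{-1}}|,\qquad N_\omega>0 .
\label{kern}
\end{equation}
The weights $N_\omega$ allow for any multiplicity, including that of the $2\times2$ matrix vertex operators.

By open$\leftrightarrow$closed duality we mean the standard requirement \cite{PC,PS} that
\begin{equation}
\mathcal K=|B\rangle\langle B|
\label{dual}
\end{equation}
for a single $H_-$-invariant state $|B\rangle$. This condition makes the residue at each closed-string pole of the loop a product of two disk amplitudes.

\vspace{.05in}\noindent{\bf Result 4.} {\it If the orientation orbifold \eqref{orb} satisfies \eqref{dual}, then $|H_-|=2$. Conversely, \eqref{dual} holds for $|H_-|=2$ at $w=0$, where the system is a D-brane lying on an orientifold plane.}
\vspace{.05in}

The states \eqref{bs} for distinct $R$ are linearly independent. Indeed, pairing them with level-one coherent states gives the functions $\lambda\mapsto e^{-\lambda(a,Rb)}$, whose exponents are distinct for generic $a,b$. In this basis, \eqref{kern} has exactly one non-zero entry in each row and column. The entries are operators on the zero modes, and may include an integral over $w$. It follows that
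\begin{equation}
{\rm rank}\,\mathcal K\ \ge\ |C|=\tfrac12|H_-| ,
\end{equation}
and \eqref{dual} forces $|C|=1$.

The conclusion is the same if one keeps a single representative of each conjugacy class in \eqref{kern}. Rank one then leaves a single class, and by \eqref{act} the invariance of $|B\rangle$ makes it a single element. Conversely, if $|H_-|=2$ then $\omega^2=1$, and at $w=0$ we have $\mathcal K=N_\omega|B_\omega\rangle\langle B_\omega|$. This proves Result~4.

The argument also shows how to repair the other systems. Suppose that further open strings are added so that \eqref{dual} holds. Every $|B_\omega\rangle$ already occurs in \eqref{kern}, so each must occur in $|B\rangle$. The enlarged system then contains strings between $B_\omega$ and $B_{\omega'}$ for {\it all} pairs in $C$. These include the neutral strings found in Sec.~\ref{s:cross}.

No further branes are needed for \eqref{dual}, since $|B\rangle=\sum_{\omega\in C}|B_\omega\rangle$ at $w=0$ is invariant by \eqref{act}. The completed system is the conventional orientifold by $H_-$ with the branes $\{B_\omega\}$. The orientation orbifold consists of its closed strings and of the open strings with $\omega'=\omega^{-1}$. This is the inclusion \eqref{incl}.

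\section{Conclusions}

The equivalence found in Ref.~\cite{IV} for one sector and tachyon emission extends to every free-bosonic orientation orbifold. It holds for excited states, in the bulk, and off shell. The doubled central charge counts the two halves of a folded string, and the higher fractional modeing is the cyclotron shift of a charged string.

The larger orientation orbifolds are therefore not new string theories. When $\omega^2\neq1$ their trees have poles which are absent from their spectrum. When $|H_-|>2$ their loops violate open$\leftrightarrow$closed duality. Both defects come from keeping only the strings which join a brane to its own image.

We have not treated the emission of twisted closed strings or the cancellation of tadpoles in the completed systems. Such conditions can restrict the systems further, but they cannot remove the two obstructions found here. We have also left aside the non-abelian orientation orbifolds of Ref.~\cite{HH1}.

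\appendix
\section{The Weight of the Twisted Vertex Operators}

At $\sigma=0$, with $z=e^{i\tau}$, $p=(1+R^{-1})T$ and $\bar p=\Pi_0p$, the vertex operator \eqref{gb} takes the form
\begin{equation}
U=f(T)\exp\Big[\sum_{\nu>0}\frac{z^\nu}{\nu}(p,\alpha_{-\nu})\Big]\,
e^{i(\bar p,x)/2}\,z^{(\bar p,\alpha_0)+\bar p^2/2}\,
\exp\Big[-\sum_{\nu>0}\frac{z^{-\nu}}{\nu}(p,\alpha_\nu)\Big].
\label{U}
\end{equation}
From this expression we read off
\begin{subequations}
\begin{gather}
[(a,\alpha_\nu),U]=z^\nu(a,\Pi_\nu p)\,U,\label{aU}\\
z\partial_zU=\sum_{\nu<0}z^{-\nu}(p,\alpha_\nu)U+\tfrac12\{(p,\alpha_0),U\}+\sum_{\nu>0}z^{-\nu}U(p,\alpha_\nu).\label{dU}
\end{gather}
\end{subequations}
For $m>0$ we have $L_m=\sum_{\nu<0}(\alpha_\nu,\alpha_{m-\nu})+\frac12\sum_{0\le\nu\le m}(\alpha_\nu,\alpha_{m-\nu})$. Eq.~\eqref{aU} then gives
\begin{multline}
z^{-m}[L_m,U]=\sum_{\nu<0}z^{-\nu}(p,\alpha_\nu)U
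+\tfrac12\sum_{0\le\nu\le m}z^{-\nu}\{(p,\alpha_\nu),U\}\\
+\sum_{\nu>m}z^{-\nu}U(p,\alpha_\nu).
\end{multline}
In the terms with $0<\nu\le m$, move $\alpha_\nu$ to the right and compare with \eqref{dU}. The remainder is $\frac12\sum_{0<\nu\le m}(p,\Pi_\nu p)\,U$. The projectors $\Pi_\nu$ sum to the identity over each unit interval of $\nu$, so
\begin{equation}
[L_m,U]=z^m\left(z\partial_z+\tfrac12mp^2\right)U .
\end{equation}
The case $m<0$ follows by taking adjoints, and $m=0$ is time evolution.

At $\sigma=\pi$, Eq.~\eqref{unfold} gives the same form \eqref{U} with $p=(1+R)T$, $z=e^{i(\tau-\pi)}$, $w\to-w$ and $x\to x+2\pi\alpha_0^N$. The last replacement does not affect \eqref{aU} or \eqref{dU}. At both ends $\frac12p^2=(T,(1+R)T)$, which is Eq.~\eqref{wt}.

\end{document}
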